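\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\divi}{div}

\title{Diameter of complete intersections through the Castelnuovo--Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dual graph of a reduced complete intersection of
Castelnuovo--Mumford regularity $r$ has diameter at most $2r\ln r+2$.
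For an intersection of $c$ quadrics, where $r=c$, Benedetti and Varbaro
conjectured the Hirsch bound $c$, while the general estimates available
were exponential in $c$. We prove the conjectured bound, which is tight,
when the components are linear and no three of them meet in codimension
one. Both results come from a count of forms by their orders of vanishing
along the components, which forces the dual graph to obey isoperimetric
inequalities modelled on those of the cube.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dual graph} $G(X)$ of an equidimensional projective scheme $X$
has the irreducible components of $X$ as vertices, two of them being
adjacent when they meet in codimension one. In 1962 Hartshorne
\cite{Har62} proved that $G(X)$ is connected if $X$ is arithmetically
Cohen--Macaulay. If $X$ is defined by the Stanley--Reisner ideal of a
simplicial polytope, then $G(X)$ is the graph of the polar simple polytope.
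The two classical questions on graphs of polytopes, about their
connectivity and their diameter, therefore have algebraic versions.

Connectivity is governed by the Castelnuovo--Mumford regularity. For the
1-skeleta of pseudomanifolds this was shown by Balletti \cite{Bal17}, who
unified in this way theorems of Balinski, Barnette and Athanasiadis. For
dual graphs it is the content of the following result from \cite{BV15},
extended to nonlinear components in \cite{BBV17}.

\begin{thm}[Benedetti, Varbaro]\label{thm:BV}
If the coordinate ring of an arrangement $X$ of linear subspaces is
Gorenstein of regularity $r$, then $G(X)$ is $r$-connected.
\end{thm}

The diameter is much less understood. The Hirsch conjecture for polytopes
was disproved by Santos \cite{San12}, but Adiprasito and Benedetti
\cite{AB14} proved it for flag normal complexes. Since flag complexes
correspond to quadratic monomial ideals, this suggested the following
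statement \cite{BV15}.

\begin{conj}[Benedetti, Varbaro]\label{conj:BV}
If $X\subset\PP^n$ is arithmetically Cohen--Macaulay of codimension $c$ and
its ideal is generated by quadrics, then $\diam G(X)\le c$.
\end{conj}

Besides the monomial case, the Hirsch bound $\diam G(X)\le c$ is known for
canonically embedded arrangements of lines with no three concurrent
\cite{BV15}. Di Marca and Varbaro \cite{DV18} proved it for radical
quadratic Gorenstein ideals with $c\le4$, and for ideals having a
squarefree complete intersection as an initial ideal. However, even for
reduced complete intersections of quadrics, the general estimates we know
of come from connectivity, and they grow exponentially with $c$.

In this note we show that for complete intersections the regularity
controls the diameter as well. We work over an algebraically closed field
$\kk$ of characteristic zero.

\begin{thm}\label{thm:diam}
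Let $X\subset\PP^n$ be a reduced complete intersection of positive
dimension whose coordinate ring has regularity $r\ge1$. Then
\[
\diam G(X)\le 2r\ln r+2 .
\]
In particular $\diam G(X)\le 2c\ln c+2$ if $X$ is a complete intersection
of $c$ quadrics.
\end{thm}

No assumption is made on the components or on the singularities. Under a
transversality assumption of the kind used in \cite{BV15}, we obtain the
conjectured bound itself.

\begin{thm}\label{thm:hirsch}
Let $X\subset\PP^n$ be a reduced complete intersection of $c$ quadrics, of
positive dimension. Suppose that its components are linear and that no
three of them meet in codimension one. Then $\diam G(X)\le c$, and the
average distance from any given vertex of $G(X)$ is at most $c/2$.
\end{thm}

We do not settle Conjecture~\ref{conj:BV} in full. Our arguments do not
cover non-reduced schemes or schemes that are not complete intersections,
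and we do not know whether the logarithm in Theorem~\ref{thm:diam} can be
removed.

The idea is to filter the polynomial ring by the orders of vanishing along
a set $A$ of components. Each graded piece is a space of sections on a
single component, and its dimension is limited by the way that component
meets the others. If $A$ had both small degree and small boundary, the
pieces would be too small to add up to the polynomial ring. This yields an
isoperimetric inequality (Theorem~\ref{thm:iso}), which implies
Theorem~\ref{thm:diam}. For lines the pieces can be bounded one monomial at
a time, and the result is an entropy inequality strong enough for
Theorem~\ref{thm:hirsch}.

Bounding a space of sections through symmetric powers of a conormal bundle
is a classical device; see Hartshorne \cite{Har68} and Bost \cite{Bos01}.
Here it is applied to many curves at once, with the orders of vanishing
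shifted against each other. The count for lines is reminiscent of Kalai's
count of local optima on a simple polytope \cite{Kal88}, and the passage
from entropy to distances is Herbst's argument \cite[Chapter~5]{Led01}.

\section{Preliminaries}

Let $X\subset\PP^n$ be a reduced complete intersection of positive
dimension, defined by forms $f_1,\dots,f_c$ of degrees
$2\le d_1\le\dots\le d_c$; linear equations can be discarded. By the Koszul
resolution, the coordinate ring of $X$ has regularity
$r=\sum_k(d_k-1)$. Since $d\le2^{d-1}$ for every positive integer $d$, we
have $\deg X=\prod_kd_k\le2^r$.

By Bertini's theorem, the section of $X$ by a general linear space of
dimension $c+1$ is a reduced complete intersection curve. It has the same
dual graph as $X$, and corresponding components have the same degree.
\emph{From now on $X$ is a curve in $\PP^{c+1}$.} Two components are then
adjacent exactly when they meet. The hypothesis of
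Theorem~\ref{thm:hirsch} becomes the condition that $X$ is a union of lines
with no three concurrent.

We write $S=\kk[x_0,\dots,x_{c+1}]$, we denote the components of $X$ by
$C_i$, and we set $\delta_i=\deg C_i$. For a set $A$ of vertices of $G(X)$
we put $\deg A=\sum_{i\in A}\delta_i$, and we let $\partial A$ be the set
of vertices of $A$ having a neighbor outside $A$. For a real number $u$ we
write $u_+=\max\{u,0\}$.

Let $\widetilde C_i$ be the normalization of $C_i$ and let $L_i$ be the
pullback of $\mathcal O(1)$ to it. Let $\Omega$ be the pullback of the
cotangent bundle of $\PP^{c+1}$. The \emph{conormal bundle} $\mathcal N_i$
is the kernel of $\Omega\to\Omega_{\widetilde C_i}$; it is a subbundle of
$\Omega$ of rank $c$. The differentials $df_1,\dots,df_c$ and the Euler
sequence give inclusions of sheaves
\begin{equation}\label{eq:sandwich}
\mathcal V_i:=\bigoplus_{k=1}^cL_i^{-d_k}\ \subseteq\ \mathcal N_i\
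\subseteq\ (L_i^{-1})^{\oplus(c+2)} .
\end{equation}
The first one is an equality over the smooth points of $X$. It has colength
one at each point lying over a node of $X$, as one sees from local
equations $(xy,z_2,\dots,z_c)$.

For a form $g\in S_t$, let $\ord_i g$ be its multiplicity at a general
point of $C_i$. If $\ord_ig\ge m\ge0$, then $g$ has multiplicity at least
$m$ at every point of $C_i$, and the terms of order $m$ of its Taylor
expansions define a section of $\Sym^m\Omega\otimes L_i^t$. This section
lies generically, hence everywhere, in the subbundle
$\Sym^m\mathcal N_i\otimes L_i^t$. We denote it by
\[
\init_{i,m}(g)\in H^0(\widetilde C_i,\Sym^m\mathcal N_i\otimes L_i^t).
\]
It is zero if and only if $\ord_ig\ge m+1$.

Recall that a vector bundle on a smooth projective curve has a
Harder--Narasimhan filtration, with semistable quotients of decreasing
slopes. In characteristic zero, tensor products and symmetric powers of
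semistable bundles are semistable \cite[Chapter~3]{HL10}. A semistable
bundle of rank $\rho$ and slope $\mu$ has at most $\rho(\mu+1)_+$
independent sections. Indeed, it has none if $\mu<0$, and twisting down by
a point removes at most $\rho$ of them.

\begin{lem}\label{lem:slopes}
Let $\mathcal V_i\subseteq\mathcal E\subseteq\mathcal N_i$ and let
$b=\deg\mathcal E-\deg\mathcal V_i$. Then $b\le r\delta_i$, and there are
real numbers $s_1,\dots,s_c\ge1$ with
$\prod_ks_k\ge2^{-b/\delta_i}\deg X$ such that
\[
h^0\bigl(\Sym^m\mathcal E\otimes L_i^t(D)\bigr)\le
\sum_{\alpha\in\mathbb N^c,\ |\alpha|=m}
\Bigl(\delta_it+\deg D+1-\delta_i\sum_ks_k\alpha_k\Bigr)_+
\]
for all $m,t\ge0$ and every divisor $D$ on $\widetilde C_i$.
\end{lem}

\begin{proof}
Let $-s_1\delta_i\ge\dots\ge-s_c\delta_i$ be the Harder--Narasimhan slopes
of $\mathcal E$, each repeated according to the rank of its quotient. The
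bundle $\Sym^m\mathcal E$ is filtered by tensor products of symmetric
powers of these quotients. This gives the bound for $h^0$.

The second inclusion in \eqref{eq:sandwich} gives $s_k\ge1$. We claim that
$s_k\le d_k$. Let $\mathcal E'$ be the step of the filtration collecting
all slopes $\ge-d_k\delta_i$. Each of $L_i^{-d_1},\dots,L_i^{-d_k}$ maps to
zero in $\mathcal E/\mathcal E'$, so $\mathcal E'$ has rank at least $k$.
This proves the claim.

Now $b=\delta_i\sum_k(d_k-s_k)\le r\delta_i$. Moreover
$\ln(d_k/s)\le(d_k-s)\ln2$ for $1\le s\le d_k$, since the left side is
convex in $s$ and the inequality holds at both endpoints. Putting $s=s_k$
and summing over $k$ gives the bound for $\prod_ks_k$.
\end{proof}

\section{Counting forms along the components}

We now set up the count on which both theorems rest.

\begin{defn}
Fix a nonempty set $A$ of vertices of $G(X)$ and integers $(a_i)_{i\in A}$.
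For $i\in A$ and $m,t\ge0$, let $W_i(m,t)$ be the space of the sections
$\init_{i,m}(g)$, where $g\in S_t$ satisfies
\[
\ord_jg\ge m+a_j-a_i\qquad\text{for all }j\in A .
\]
\end{defn}

\begin{lem}\label{lem:count}
For $0<z<1$ we have
\[
\frac1{(1-z)^{c+2}}\le\sum_{i\in A}\ \sum_{m,t\ge0}\dim W_i(m,t)\,z^t .
\]
\end{lem}

\begin{proof}
Write $A=\{1,\dots,\ell\}$. For $\tau\in\mathbb Z$ and $1\le i\le\ell+1$,
let $F_{\tau,i}$ consist of the forms $g\in S_t$ with
$\ord_jg\ge\tau+a_j+1$ for $j<i$ and $\ord_jg\ge\tau+a_j$ for $j\ge i$.
Then
\[
F_{\tau,1}\supseteq F_{\tau,2}\supseteq\dots\supseteq
F_{\tau,\ell+1}=F_{\tau+1,1},
\]
and these spaces equal $S_t$ for $\tau\ll0$ and vanish for $\tau\gg0$. Put
$m=\tau+a_i$. The quotient $F_{\tau,i}/F_{\tau,i+1}$ is zero if $m<0$, and
otherwise $\init_{i,m}$ embeds it in $W_i(m,t)$. Hence
$\dim S_t\le\sum_{i,m}\dim W_i(m,t)$. Multiply by $z^t$ and sum over $t$.
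\end{proof}

Since $\mathcal V_i$ and $\mathcal N_i$ agree generically, $\init_{i,m}(g)$
is also a rational section of $\Sym^m\mathcal V_i\otimes L_i^t$. The next
lemma bounds its poles in terms of the orders of $g$ along the other
components.

\begin{lem}\label{lem:poles}
Let $p$ be a singular point of $X$. For distinct components $C_i,C_j$
through $p$ there are effective $\mathbb Q$-divisors $\Gamma_{ij}^p$ on
$\widetilde C_i$, supported over $p$, with
$\deg\Gamma_{ij}^p=\deg\Gamma_{ji}^p$ and the following property. Let
$g\in S_t$ satisfy $\ord_jg\ge m_j$ for every $C_j$ through $p$, where the
$m_j$ are integers and $m_i\ge0$. Then, over $p$, the section
$\init_{i,m_i}(g)$ of $\Sym^{m_i}\mathcal V_i\otimes L_i^t$ has divisor at
least
\[
\sum_{j\ne i}(m_j-m_i)\,\Gamma_{ij}^p .
\]
\end{lem}

\begin{proof}
Dehomogenize on an affine neighborhood $U$ of $p$ which contains no other
singular point of $X$ and meets only the components through $p$. Let
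$y_1,\dots,y_c$ be indeterminates, and extend scalars to an algebraic
closure of $\kk(y_1,\dots,y_c)$. Let $Z\subseteq U$ be defined by
$y_1f_k=y_kf_1$ for $2\le k\le c$, and let $\tau=f_1/y_1$. On $Z$ we have
$f_k=\tau y_k$ for all $k$, and $\tau=0$ defines $X\cap U$. Thus, near $X$,
the scheme $Z$ is a complete intersection surface, smooth at the smooth
points of $X$. Outside $X$ it is the geometric generic fiber of
$(f_1:\dots:f_c)$, so it is smooth there too. Therefore $Z$ is normal, and
$\divi\tau=\sum_jC_j$.

Take a resolution $\rho$ of $Z$ on which the strict transforms of the $C_j$
are smooth. Mumford's pullback $\rho^*$ \cite[Section~II(b)]{Mum61} is a
linear map from Weil divisors to $\mathbb Q$-divisors. It extends the
pullback of Cartier divisors and preserves effectivity. Let $\Gamma_{ij}^p$
be the restriction of $\rho^*C_j$ to the strict transform of $C_i$. Its
degree is Mumford's local intersection number of $C_i$ and $C_j$ at $p$,
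which is symmetric in $i$ and $j$.

Suppose that $\init_{i,m_i}(g)\ne0$ and write it as
$\sum_{|\alpha|=m_i}g_\alpha(df)^\alpha$, where the $g_\alpha$ are rational
functions on $\widetilde C_i$ defined over $\kk$. The function
$g/\tau^{m_i}$ on $Z$ restricts to $\sum_\alpha g_\alpha y^\alpha\ne0$ on
$C_i$. Its divisor on $Z$ has the form
\[
\sum_{j\ne i}(m_j-m_i)C_j+\Theta ,
\]
where $\Theta$ is effective and does not contain $C_i$. Pulling back and
restricting, we get
$\divi(\sum_\alpha g_\alpha y^\alpha)\ge\sum_{j\ne i}(m_j-m_i)\Gamma_{ij}^p$
over $p$. The monomials $y^\alpha$ are linearly independent over $\kk$, so
at each point over $p$ the order of $\sum_\alpha g_\alpha y^\alpha$ is the
minimum of the orders of the $g_\alpha$.
\end{proof}

Combining the three lemmas we obtain an isoperimetric inequality.

\begin{thm}\label{thm:iso}
Let $A$ be a nonempty set of vertices of $G(X)$. Then
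\begin{equation}\label{eq:vertex}
r\cdot\deg\partial A\ \ge\ \deg A\cdot\log_2\frac{\deg X}{\deg A}.
\end{equation}
Let $P$ be the set of points where a component in $A$ meets a component
not in $A$. If all points of $P$ are nodes of $X$, then also
\begin{equation}\label{eq:edge}
|P|\ \ge\ \deg A\cdot\log_2\frac{\deg X}{\deg A}.
\end{equation}
\end{thm}

\begin{proof}
For $i\in A$, let $\mathcal E_i$ be the bundle that agrees with
$\mathcal N_i$ over $P$ and with $\mathcal V_i$ elsewhere. Put
$b_i=\deg\mathcal E_i-\deg\mathcal V_i$ and $b=\sum_{i\in A}b_i$. We have
$b_i=0$ unless $i\in\partial A$, so $b\le r\deg\partial A$ by
Lemma~\ref{lem:slopes}. If $P$ consists of nodes, then $b=|P|$. It is
therefore enough to prove that
\begin{equation}\label{eq:goal}
\deg X\le2^{\,b/\deg A}\deg A .
\end{equation}

For distinct $i,j\in A$, let $\Gamma_{ij}$ be the sum of the
$\Gamma_{ij}^p$ over $p\in(C_i\cap C_j)\setminus P$. Let
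$w_{ij}=\deg\Gamma_{ij}=w_{ji}$, and put $\Gamma_{ii}=0$ and $w_{ii}=0$.
Consider the graph on $A$ whose edges are the pairs with $w_{ij}>0$. Among
its connected components choose one, $A'$, for which
$x=\sum_{i\in A'}b_i/\deg A'$ is smallest. Then $x\le b/\deg A$. The image
of the Laplacian of a connected weighted graph consists of all vectors with
sum zero. Hence there is $\varphi\in\mathbb R^{A'}$ with
\begin{equation}\label{eq:potential}
\sum_{j\in A'}w_{ij}(\varphi_i-\varphi_j)=(x\delta_i-b_i)\ln2
\qquad\text{for all }i\in A' .
\end{equation}

Let $\varepsilon>0$. We apply Lemma~\ref{lem:count} to $A'$, with
$a_i=\lfloor\varphi_i/\varepsilon\rfloor$ and $z=e^{-\varepsilon}$. Fix
$i\in A'$ and let $D_i$ be the round-down of the $\mathbb Q$-divisor
$\sum_{j\in A'}(a_i-a_j)\Gamma_{ij}$. We claim that
\[
W_i(m,t)\subseteq H^0\bigl(\Sym^m\mathcal E_i\otimes L_i^t(D_i)\bigr).
\]
Over $P$ and over the smooth points of $X$ there is nothing to check,
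because there $\mathcal E_i=\mathcal N_i$ and $D_i=0$. Let
$p\in C_i\setminus P$ be a singular point of $X$. Every component through
$p$ belongs to $A$, and $\Gamma_{ij}^p=0$ for those not in $A'$. So the
claim over $p$ follows from Lemma~\ref{lem:poles}, with $m_j=m+a_j-a_i$ for
$j\in A'$ and $m_j=0$ otherwise.

Let $s_{i1},\dots,s_{ic}$ be the numbers that Lemma~\ref{lem:slopes}
attaches to $\mathcal E_i$. For every real $t_0$ we have
$\sum_{t\ge0}(t-t_0)_+z^t\le z^{t_0}/(1-z)^2$. Summing the bound of
Lemma~\ref{lem:slopes} first over $t$ and then over all
$\alpha\in\mathbb N^c$, we find
\[
\sum_{m,t\ge0}\dim W_i(m,t)\,z^t\le
\frac{\delta_i\,z^{-(\deg D_i+1)/\delta_i}}{(1-z)^2}
\prod_{k=1}^c\frac1{1-z^{s_{ik}}} .
\]
Lemma~\ref{lem:count} now gives
\[
1\le\sum_{i\in A'}\delta_i\,e^{\varepsilon(\deg D_i+1)/\delta_i}
\prod_{k=1}^c\frac{1-z}{1-z^{s_{ik}}} .
\]
Let $\varepsilon\to0$. By \eqref{eq:potential}, $\varepsilon\deg D_i$ tends
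to $(x\delta_i-b_i)\ln2$. Therefore
\[
1\le\sum_{i\in A'}\frac{\delta_i\,2^{\,x-b_i/\delta_i}}{\prod_ks_{ik}}
\le\frac{2^x\deg A'}{\deg X},
\]
which implies \eqref{eq:goal}.
\end{proof}

For the graph of a cube, \eqref{eq:edge} is the edge-isoperimetric
inequality that follows from Harper's theorem \cite{Har64}. For quadrics,
\eqref{eq:edge} is also what the conjecture of Eisenbud, Green and Harris
\cite{EGH93} predicts through Castelnuovo's bound for the genus. The proof
above does not depend on that statement.

\section{Bounds on the diameter}

We first deduce the general bound.

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Fix a vertex of $G(X)$, let $A_j$ be the ball of radius $j$ around it, and
put $x_j=\log_2(\deg X/\deg A_j)$. For $j\ge1$ we have
$\partial A_j\subseteq A_j\setminus A_{j-1}$, so \eqref{eq:vertex} gives
\[
\deg A_{j-1}\le(1-x_j/r)\deg A_j\le e^{-x_j/r}\deg A_j .
\]
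Hence $x_{j-1}\ge(1+\frac1{r\ln2})\,x_j$. Moreover
$x_0\le\log_2\deg X\le r$. If $\deg A_j\le\frac12\deg X$, that is, if
$x_j\ge1$, it follows that $(1+\frac1{r\ln2})^j\le r$. Using
$\ln(1+\frac1u)\ge1/(u+\frac12)$ for $u>0$, we get
\[
j\le\bigl(r\ln2+\tfrac12\bigr)\ln r\le r\ln r .
\]
The last inequality holds for $r\ge2$, and for $r=1$ both of its sides
vanish.

Now take two vertices at distance $D\ge1$ and let
$j=\lfloor(D-1)/2\rfloor$. The balls of radius $j$ around them are
disjoint, so one of them has degree at most $\frac12\deg X$. Thus
$D\le2j+2\le2r\ln r+2$.
\end{proof}

In the proof of Theorem~\ref{thm:iso} we used, at each singular point,
either the conormal bundle or Lemma~\ref{lem:poles}, but never both. On a
line the two estimates can be combined. Until the end of the proof of
Theorem~\ref{thm:hirsch}, let $X\subset\PP^{c+1}$ be a complete
intersection of $c$ quadrics consisting of $2^c$ lines, no three of them
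concurrent. Write $i\sim j$ for adjacency in $G(X)$, and define
\[
\sigma(u)=\int_0^\infty e^{-a-(a-u)_+}\,da=
\begin{cases}
\frac12e^{u}&\text{if }u\le0,\\[2pt]
1-\frac12e^{-u}&\text{if }u\ge0 .
\end{cases}
\]
This function is continuous and strictly increasing, and
$\sigma(u)+\sigma(-u)=1$. The first assertion of the next lemma is a
special case of a result of Benedetti, Di Marca and Varbaro \cite{BDV18}.

\begin{lem}\label{lem:lines}
Every vertex of $G(X)$ has exactly $c$ neighbors. For every real function
$\varphi$ on the vertices,
\[
\sum_i\ \prod_{j\sim i}\sigma(\varphi_i-\varphi_j)\ge1 .
\]
\end{lem}

\begin{proof}
Fix a line $C_i$, and choose coordinates $x=(x_0,x_1)$ and
$y=(y_1,\dots,y_c)$ in which $C_i=\{y=0\}$. The part of $(f_1,\dots,f_c)$
that is linear in $y$ has the form $M(x)y$, where $M$ is a $c\times c$
matrix of linear forms. This matrix represents the inclusion
$\mathcal V_i\subseteq\mathcal N_i$. All singular points of $X$ are nodes,
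so $\det M$ has simple zeros, located at the points where $C_i$ meets the
other lines. Hence $C_i$ has exactly $c$ neighbors. In this paragraph and
the next we number them $1,\dots,c$.

The neighbor $C_j$ joins a point $(\xi_j,0)$ of $C_i$ to a point
$(\eta_j,v_j)$ with $v_j\ne0$. Since the quadrics vanish on $C_j$, we have
$M(\xi_j)v_j=0$. Choose $x_0,x_1$ so that $M=x_0M_0+x_1M_1$ with $M_1$
invertible. Then $v_1,\dots,v_c$ are eigenvectors of $M_1^{-1}M_0$ with
distinct eigenvalues, so they are linearly independent. After a change of
the coordinates $y$ they form the standard basis. The ideal of $C_j$ is
then
\[
\bigl(\ell_j(x)+\gamma_jy_j\bigr)+(y_k:k\ne j),
\]
where $\gamma_j\in\kk$ and $\ell_1,\dots,\ell_c$ are pairwise
non-proportional nonzero linear forms.

We apply Lemma~\ref{lem:count} to the set of all vertices. Let $g\in S_t$
be a form as in the definition of $W_i(m,t)$, and write
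$\init_{i,m}(g)=\sum_{|\alpha|=m}P_\alpha(x)y^\alpha$, with $P_\alpha$ of
degree $t-m$. Let $j\sim i$. Using $\ell_j+\gamma_jy_j$ as a coordinate in
place of $\ell_j$ does not change the terms of lowest order in $y$.
Therefore the condition $\ord_jg\ge m+a_j-a_i$ forces $P_\alpha$ to be
divisible by $\ell_j$ to the power
\[
\bigl(m+a_j-a_i-(m-\alpha_j)\bigr)_+=(\alpha_j-a_i+a_j)_+ .
\]
Dividing out all these factors and summing over $t$ and $\alpha$, we obtain
\[
\sum_{m,t\ge0}\dim W_i(m,t)\,z^t\le\frac1{(1-z)^2}
\prod_{j\sim i}\ \sum_{a\ge0}z^{\,a+(a-a_i+a_j)_+} .
\]
By Lemma~\ref{lem:count},
\[
1\le\sum_i\ \prod_{j\sim i}\Bigl((1-z)\sum_{a\ge0}
z^{\,a+(a-a_i+a_j)_+}\Bigr).
\]
Take $a_i=\lfloor\varphi_i/\varepsilon\rfloor$ and $z=e^{-\varepsilon}$. As
$\varepsilon\to0$, the factor in parentheses tends to
$\sigma(\varphi_i-\varphi_j)$.
\end{proof}

Let $h(u)=-u\ln u-(1-u)\ln(1-u)$. When $G(X)$ is the graph of a cube, the
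following is Han's inequality \cite{Han78}.

\begin{prop}\label{prop:han}
For every strictly positive probability vector $\pi$ on the vertices of
$G(X)$,
\[
-\sum_i\pi_i\ln\pi_i\ \ge\
\sum_{\{i,j\}\text{ edge}}(\pi_i+\pi_j)\,
h\Bigl(\frac{\pi_i}{\pi_i+\pi_j}\Bigr).
\]
\end{prop}

\begin{proof}
Put $\psi_i(\varphi)=\sum_{j\sim i}\ln\sigma(\varphi_i-\varphi_j)-\ln\pi_i$.
The continuous function $\min_i\psi_i$ is unchanged when a constant is
added to $\varphi$. It tends to $-\infty$ when the largest difference of
$\varphi$ along an edge tends to infinity. Since $G(X)$ is connected, this
function attains its maximum. Among the maximizers choose one for which the
set $T$ of indices realizing the minimum is as small as possible.

Suppose that $T$ is not the whole vertex set, and increase $\varphi$ on $T$
by a small constant. No $\psi_i$ with $i\in T$ decreases, those with
$i\in\partial T\ne\emptyset$ increase strictly, and those with $i\notin T$
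stay above the old minimum. So either the minimum increases or $T$ shrinks,
a contradiction. Hence all the $\psi_i(\varphi)$ have a common value
$\kappa$. By Lemma~\ref{lem:lines},
$e^\kappa=\sum_i\pi_ie^{\psi_i(\varphi)}\ge1$.

Thus $\sum_i\pi_i\psi_i(\varphi)\ge0$, which reads
\[
-\sum_i\pi_i\ln\pi_i\ge-\sum_{\{i,j\}\text{ edge}}
\bigl(\pi_i\ln\sigma(\varphi_i-\varphi_j)
+\pi_j\ln\sigma(\varphi_j-\varphi_i)\bigr).
\]
On each edge the two values of $\sigma$ add up to one. It remains to note
that the minimum of $-\pi_i\ln u-\pi_j\ln(1-u)$ for $0<u<1$ is attained at
$u=\pi_i/(\pi_i+\pi_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hirsch}]
Fix a vertex, let $u_i$ be the distance from it to $i$, and let
$D=\max_iu_i$. For $\lambda\in\mathbb R$ put
$Z(\lambda)=\sum_ie^{\lambda u_i}$ and $\pi_i=e^{\lambda u_i}/Z(\lambda)$.
Along an edge $u$ changes by at most one, so
\[
h\Bigl(\frac{\pi_i}{\pi_i+\pi_j}\Bigr)\ge
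h\Bigl(\frac1{1+e^\lambda}\Bigr)
=\ln(1+e^\lambda)-\frac{\lambda e^\lambda}{1+e^\lambda}.
\]
Since every vertex has $c$ neighbors, the numbers $\pi_i+\pi_j$ add up to
$c$ over all edges. The entropy of $\pi$ is $\ln Z-\lambda Z'/Z$. In terms
of
\[
\Phi(\lambda)=\ln Z(\lambda)-c\ln(1+e^\lambda),
\]
Proposition~\ref{prop:han} therefore gives $\Phi-\lambda\Phi'\ge0$.

There are $2^c$ vertices, so $\Phi(0)=0$ and $\Phi(\lambda)/\lambda$
extends continuously to $\lambda=0$. For $\lambda\ne0$ its derivative is
$(\lambda\Phi'-\Phi)/\lambda^2\le0$, so it is non-increasing on
$\mathbb R$. Its limits at $-\infty$, at $0$ and at $+\infty$ are
\[
0,\qquad 2^{-c}\sum_iu_i-\frac c2,\qquad D-c ,
\]
respectively. Hence the average distance is at most $c/2$, and $D\le c$.
\end{proof}

The first example below shows that Theorem~\ref{thm:hirsch} and inequality
\eqref{eq:edge} are tight, and that Theorem~\ref{thm:diam} is tight up to
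a factor $O(\ln r)$.

\begin{ex}
In $\PP^{c+1}$ let each $f_k$ be a product of two general linear forms. A
component of $X$ is obtained by choosing one factor of every $f_k$. Two
components meet exactly when the choices differ in one place, and no three
are concurrent. So $G(X)$ is the graph of the $c$-cube. Its diameter is
$c=r$, and the average distance from a vertex is $c/2$. If $A$ is the
vertex set of a $j$-dimensional face, then $\deg A=2^j$ and
$|P|=2^j(c-j)$, so equality holds in \eqref{eq:edge}.
\end{ex}

The second example shows that Theorem~\ref{thm:diam}, unlike
Theorem~\ref{thm:BV}, does not extend to Gorenstein rings.

\begin{ex}
The Stanley--Reisner ring of a cycle of length $\ell\ge4$ is Gorenstein of
regularity $2$. It defines an arrangement of $\ell$ lines whose dual graph
is again a cycle of length $\ell$, so its diameter $\lfloor\ell/2\rfloor$
is not bounded in terms of the regularity.
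\end{ex}

\end{document}
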